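\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\fp}{f_{\mid p}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}

\title[MUM, Lucas congruences and Wronskians]
{Maximal unipotent monodromy, Lucas congruences and Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(z)\in1+z\Q[[z]]$ be $p$-integral for all $p$ in an infinite set $\cS$ of
primes. Vargas-Montoya proved that if $f$ is annihilated both by an operator with
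a strong Frobenius structure for these primes and by a Fuchsian operator whose
exponents at zero all vanish, then $f(z)\equiv A_p(z)f(z^{p^l})\bmod p$ for almost
all $p\in\cS$. Here $l$ depends on $p$ and $A_p$ is a rational function of height
$O(p^{2l})$, or $O(p^l)$ when $f\bmod p$ is periodic under the Cartier operator.
We give a short proof of this theorem. The construction of successive Frobenius
antecedents and the study of their reductions are replaced by Cramer's rule and an
elementary estimate for Wronskians.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be a prime and let $\Zp$ be the ring of rational numbers with denominator
prime to $p$. We write $\fp$ for the reduction modulo $p$ of $f\in\Zp[[z]]$. Many
generating series, such as $\sum_k\binom{2k}{k}^rz^k$ or that of the Ap\'ery
numbers \cite{Gessel}, are \emph{$p$-Lucas}: they satisfy
$\fp(z)=A_p(z)\fp(z^p)$ with $A_p$ a polynomial of degree less than $p$.
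Equations of this kind led to the transcendence results of Sharif and Woodcock
\cite{SW}, and later to a criterion of algebraic independence, due to Adamczewski,
Bell and Delaygue \cite{ABD}. That criterion applies to the first of the two
classes below. The second was introduced by Vargas-Montoya \cite{VM}. The
\emph{height} of a rational function in lowest terms is the larger of the degrees
of its numerator and denominator.

\begin{defi}
Let $\cS$ be an infinite set of primes. A series $f\in1+z\Q[[z]]$ lies in
$\mathcal{L}(\cS)$ if there is a constant $C$ with the following property. For
each $p\in\cS$ we have $f\in\Zp[[z]]$ and
\[
\fp(z)=A_p(z)\,\fp(z^{p^{l_p}})
\]
for some integer $l_p\geq1$ and some $A_p\in\Fp(z)\cap\Fp[[z]]$ of height at most
$Cp^{l_p}$. Replacing this bound by $Cp^{2l_p}$ defines $\mathcal{L}^2(\cS)$.
\end{defi}

The main theorem of \cite{VM} recognises members of these classes from their
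differential equations. It involves strong Frobenius structures and operators that
are MOM at zero, two notions recalled in Section~\ref{sec:op}. We put
$\delta=z\,d/dz$.

\begin{defi}
A series $f\in1+z\Q[[z]]$ lies in $\mathcal{F}(\cS)$ if $f\in\Zp[[z]]$ for every
$p\in\cS$ and $\mathcal{H}f=0$ for some $\mathcal{H}\in\Q(z)[\delta]$ having a
strong Frobenius structure for every $p\in\cS$. The \emph{Cartier operator}
$\Lambda_p$ sends $\sum c(k)z^k$ to $\sum c(pk)z^k$.
\end{defi}

\begin{theo}[{Vargas-Montoya \cite[Th\'eor\`eme 1]{VM}}]\label{main}
Let $\cS$ be an infinite set of primes, and let $f\in\mathcal{F}(\cS)$ be
annihilated by an operator $\mathcal{D}\in\Q(z)[d/dz]$ that is MOM at zero. There
is a set $\cS'\subset\cS$, with $\cS\setminus\cS'$ finite, such that:
\begin{enumerate}
\item $f\in\mathcal{L}^2(\cS')$;
\item $f\in\mathcal{L}(\cS')$, provided that for each $p\in\cS$ we have
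$\Lambda_p^{l_p}(\fp)=\fp$ for some integer $l_p\geq1$.
\end{enumerate}
\end{theo}

The proof in \cite{VM} attaches a new differential operator, a Frobenius
antecedent, to each of the series $\Lambda_p^m(f)$. Its singular discs and its
reduction modulo $p$ are controlled by Christol's theory of regular singular discs
\cite{Cbook,Ctransfer} and by the Dwork--Frobenius and Katz--Honda theorems. The
reduced equation is then solved in characteristic $p$. The construction of the
antecedents was reworked in \cite[Section 4]{VMcan}, in order to study
integrality. We know of no earlier proof of Theorem~\ref{main} that avoids it.

In this article we prove Theorem~\ref{main} by working only with the minimal
operator of $f$, and without the tools just listed. We quote three classical
results, Theorems~\ref{A}--\ref{C} below. All three are also used in \cite{VM},
none involves the MOM condition, and part (2) needs only the first. Our estimate
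for Wronskians is proved by the method of Dwork and Robba \cite{DR}. What we add
is the observation that a MOM operator attains this estimate, and that the
congruences then follow from Cramer's rule.

Section~\ref{sec:op} collects the facts we need about differential operators.
Sections~\ref{sec:strat} and~\ref{sec:ex} outline and illustrate the argument, and
are not used afterwards. In Section~\ref{sec:main} we deduce Theorem~\ref{main}
from Lemma~\ref{key}, which is proved in Section~\ref{sec:key}.

\section{Differential operators}\label{sec:op}

\begin{defi}
An operator $\mathcal{D}\in\Q(z)[d/dz]$ is \emph{MOM at zero} (maximal order
multiplicity) if it is Fuchsian and has a regular singularity at zero whose
exponents all vanish.
\end{defi}

We use only the condition at zero. It says that, after multiplication on the left
by a nonzero rational function,
\begin{equation}\label{mom}
\mathcal{D}=\delta^N+b_1\delta^{N-1}+\cdots+b_N,\qquad b_i\in\Q(z)\cap z\Q[[z]].
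\end{equation}

We write $|\cdot|$ for the Gauss norm on $\mathbb{C}_p(z)$. It is the absolute
value given on polynomials by $|\sum c_kz^k|=\max|c_k|$, with $|p|=1/p$. The
completion of $\mathbb{C}_p(z)$ is denoted by $E_p$.

\begin{defi}
An operator $\mathcal{H}\in\Q(z)[\delta]$ with companion matrix $B$ has a
\emph{strong Frobenius structure} for $p$ if
$\delta U=B(z)U-p^hUB(z^{p^h})$ for some integer $h\geq1$ and some invertible
matrix $U$ over $E_p$.
\end{defi}

Fix a complete valued extension $\Omega$ of $\mathbb{C}_p$ containing a
\emph{generic point} $t$, that is, an element of absolute value $1$ whose residue
class is transcendental over $\Fp$. Every nonzero operator in $\Q(z)[\delta]$ has
an ordinary point at $t$, hence a full basis of solutions in $\Omega[[z-t]]$. We
call the operator \emph{solvable} for $p$ if these solutions converge in the
generic disc $|z-t|<1$.

\begin{known}[{Dwork; see \cite[Propositions 4.1.2, 4.6.4, 4.7.2]{Cbook}}]\label{A}
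An operator in $\Q(z)[\delta]$ with a strong Frobenius structure for $p$ is
solvable for $p$.
\end{known}

\begin{known}[{Christol \cite{Calg}; see also \cite[Th\'eor\`eme 2.1]{VMalg}}]\label{B}
If $f\in\Zp[[z]]$ is annihilated by an operator in $\Q(z)[\delta]$ with a strong
Frobenius structure for $p$, then $\fp$ is algebraic over $\Fp(z)$.
\end{known}

\begin{known}[{Christol \cite{Caut}; see also \cite{CKMR}}]\label{C}
If $\sum c(k)z^k\in\Fp[[z]]$ is algebraic over $\Fp(z)$, then the series
$\sum_kc(p^mk+r)z^k$, for $m\geq0$ and $0\leq r<p^m$, form a finite set.
\end{known}

As in \cite{VM}, we combine the two hypotheses on $f$ by passing to its minimal
operator.

\begin{lem}\label{minimal}
A series $f$ as in Theorem~\ref{main} is annihilated by an operator
\begin{equation}\label{M}
\begin{gathered}
\cM=a_0\delta^n+a_1\delta^{n-1}+\cdots+a_n\in\Q[z][\delta],\\
n\geq1,\qquad a_0(0)=1,\qquad a_1(0)=\cdots=a_n(0)=0,
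\end{gathered}
\end{equation}
which is solvable for every $p\in\cS$.
\end{lem}

\begin{proof}
Let $\cM$ be a nonzero operator of least order $n$ annihilating $f$, scaled to
have polynomial coefficients that do not all vanish at zero. By Euclidean
division, it is a right factor of both $\mathcal{H}$ and $\mathcal{D}$. Its
solutions at $t$ are thus solutions of $\mathcal{H}$, and it is solvable by
Theorem~\ref{A}.

Write $\mathcal{D}=\mathcal{T}\cM$, with $\mathcal{D}$ as in \eqref{mom}. Expand
$\mathcal{T}=\sum_{s\geq e}z^sT_s(\delta)$ and
$\cM=\sum_{s\geq0}z^sM_s(\delta)$, where $T_s,M_s\in\Q[x]$ and $T_eM_0\neq0$.
Since $\delta z^s=z^s(\delta+s)$, the lowest term of the product is
$z^eT_e(\delta)M_0(\delta)$. Hence $T_eM_0=x^N$. As $\deg T_e\leq N-n$ and
$\deg M_0\leq n$, we get $M_0=cx^n$ with $c\in\Q^\times$. It remains to divide
$\cM$ by $c$.
\end{proof}

\section{Strategy of the proof of Theorem~\ref{main}}\label{sec:strat}

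Let $q=p^m$. The task is to show that $\fp(z)/(\Lambda_p^m\fp)(z^q)$ is a rational
function of height $O(q)$. We use the operators
\[
\binom{\delta}{k}=\frac{\delta(\delta-1)\cdots(\delta-k+1)}{k!}=z^k\partial_k,
\qquad\text{where }\partial_k=\frac{1}{k!}\frac{d^k}{dz^k}.
\]
They multiply $z^s$ by the integer $\binom{s}{k}$, and therefore preserve
$\Zp[[z]]$. There are three steps.\medskip

--- Modulo $\cM$, any $n+1$ operators are linearly dependent over $\Q(z)$. For
$k<q$, Cramer's rule relates $\binom{\delta}{k}f$ to the series
$\binom{\delta}{iq}f$, $0\leq i<n$. The coefficients are determinants, which
become polynomials of degree $O(q)$ once denominators are cleared.\medskip

--- Solvability bounds the Gauss norms of these determinants
(Proposition~\ref{generic}). The coefficient of $\binom{\delta}{k}f$ attains its
bound, as its value at $z=0$ shows (Proposition~\ref{zero}). The coefficients of
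$\binom{\delta}{iq}f$, for $i\geq1$, are smaller by a factor of at least $p$. So
only $\binom{\delta}{k}f$ and $f$ survive modulo $p$.\medskip

--- The alternating sum of the $\binom{\delta}{k}f$ over $k<q$ is congruent to
$(\Lambda_p^mf)(z^q)$.

\section{A first example}\label{sec:ex}

The series $f=\sum_k\frac{-1}{2k-1}\binom{2k}{k}^2z^k\in1+z\mathbb{Z}[[z]]$,
studied in \cite[Section 7]{VM}, satisfies $\delta^2f=bf$ with $b=-4z/(1-16z)$.
Take $q=p=3$. The differential equation gives
\[
6\binom{\delta}{3}f=(\delta b-3b)f+(b+2)\,\delta f.
\]
The left side vanishes modulo $3$. The coefficient $b+2$ does not, because its
value at zero is $2$. We obtain the first order equation
$(1-z)\delta f\equiv-zf$. Together with $\delta^2f=bf$, it yields
\[
(\Lambda_3f)(z^3)\equiv f-\delta f+\binom{\delta}{2}f\equiv\frac{f}{1-z}\pmod 3 .
\]

\section{Proof of Theorem~\ref{main}}\label{sec:main}

We use two lemmas. The first is \cite[Lemme 5.1]{VM}, whose short proof we repeat
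at the end of this section. The second replaces \cite[Lemme 5.2]{VM} and is the
main step.

\begin{lem}\label{period}
For $f\in\mathcal{F}(\cS)$ and $p\in\cS$, there is an integer $l\geq1$ such that
$\Lambda_p^{2l}\fp=\Lambda_p^{l}\fp$.
\end{lem}

\begin{lem}\label{key}
Let $\cM$ be an operator of the form \eqref{M}, and let $d\geq1$ bound the degrees
of the $a_i$. Put $\nu=n(n-1)/2$ and $C=d(\nu+1)$. Let $p\geq n$ be a prime such
that $a_0\in\Zp[z]$ and $\cM$ is solvable for $p$. If $f\in1+z\Zp[[z]]$ and
$\cM f=0$, then for every $m\geq1$ we have
\[
\fp(z)=R_m(z)\,(\Lambda_p^m\fp)(z^{p^m}),
\]
where $R_m\in\Fp(z)\cap(1+z\Fp[[z]])$ has height at most $Cp^m$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\cM$ from Lemma~\ref{minimal}, and let $\cS'$ consist of the $p\in\cS$ such
that $p\geq n$ and $a_0\in\Zp[z]$. This excludes finitely many primes.
Lemma~\ref{key} applies to every $p\in\cS'$, with the same constant $C$. Taking
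$m=l_p$ proves (2).

For (1), take $l$ from Lemma~\ref{period}, and put $q=p^l$ and
$g=\Lambda_p^l\fp=\Lambda_p^{2l}\fp$. Since $g(z^q)=g^q$ in $\Fp[[z]]$,
Lemma~\ref{key} gives $\fp=R_l\,g^q$ and $\fp=R_{2l}\,g^{q^2}$. Eliminating $g$,
we find
\[
\fp(z)=\frac{R_{2l}(z)}{R_l(z)^q}\,\fp(z^q).
\]
The fraction lies in $\Fp(z)\cap\Fp[[z]]$ and has height at most $2Cq^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{period}]
By Theorems~\ref{B} and~\ref{C}, the orbit of $\fp$ under $\Lambda_p$ is finite,
hence eventually periodic. Take for $l$ a large enough multiple of the period.
\end{proof}

\section{Proof of Lemma~\ref{key}}\label{sec:key}

We keep the notation and hypotheses of Lemma~\ref{key}, and put $q=p^m$. Rows and
columns are numbered from $0$ to $n-1$. Let $G$ be the companion matrix of
$a_0^{-1}\cM$, so that $\delta Y=GY$ whenever $\cM y=0$ and
$Y=(y,\delta y,\ldots,\delta^{n-1}y)^{\mathsf T}$. Define row vectors
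$v_k\in\Q(z)^n$ by the usual recursion
\begin{equation}\label{rec}
v_0=(1,0,\ldots,0),\qquad (k+1)v_{k+1}=\delta v_k+v_k(G-kI).
\end{equation}
Then $(\delta-k)(v_kY)=(k+1)v_{k+1}Y$, so every solution $y$ of $\cM$ satisfies
\begin{equation}\label{vk}
\binom{\delta}{k}y=v_kY .
\end{equation}
We set $\Delta(k_0,\ldots,k_{n-1})=\det(v_{k_0},\ldots,v_{k_{n-1}})\in\Q(z)$. Two
propositions describe these determinants, one at the origin and one in the generic
disc.

\begin{prop}\label{zero}
\textup{(a)} For every integer $K\geq k_0+\cdots+k_{n-1}$, the product
$a_0^K\Delta(k_0,\ldots,k_{n-1})$ is a polynomial of degree at most $dK$.

\textup{(b)} The value of $q^\nu\Delta(0,q,\ldots,(n-1)q)$ at $z=0$ is a unit of
$\Zp$.
\end{prop}

For $k\geq1$ let $\lambda(k)$ be the largest power of $p$ not exceeding $k$, and
let $\lambda(0)=1$. Thus $\lambda$ is nondecreasing, and $|1/k|\leq\lambda(k)$ for
$k\geq1$.

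\begin{prop}\label{generic}
If $0\leq k_0\leq k_1\leq\cdots\leq k_{n-1}$, then
\[
|\Delta(k_0,\ldots,k_{n-1})|\leq\prod_{i=1}^{n-1}\lambda(k_i)^i .
\]
\end{prop}

\subsection{Proof of Lemma~\ref{key}}

Let $\Delta=\Delta(0,q,\ldots,(n-1)q)$. For $0\leq k<q$ and $0\leq i<n$, let
$\Delta_{i,k}$ be the determinant obtained from $\Delta$ by replacing the row
$v_{iq}$ with $v_k$. Cramer's rule reads $\Delta\,v_k=\sum_i\Delta_{i,k}v_{iq}$.
Put
\[
Q=q^\nu a_0^{(\nu+1)q}\Delta,\qquad P_{i,k}=q^\nu a_0^{(\nu+1)q}\Delta_{i,k}.
\]
By \eqref{vk},
\begin{equation}\label{cramer}
Q\binom{\delta}{k}f=P_{0,k}\,f+\sum_{i=1}^{n-1}P_{i,k}\binom{\delta}{iq}f .
\end{equation}
In each determinant the indices add up to at most $(\nu+1)q$. By
Proposition~\ref{zero}, $Q$ and the $P_{i,k}$ are polynomials of degree at most
$Cq$, and $Q(0)$ is a unit of $\Zp$.

Since $n\leq p$, we have $\lambda(iq)=q$ for $1\leq i<n$.
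Proposition~\ref{generic} therefore gives $|\Delta|\leq q^\nu$ and
$|\Delta_{0,k}|\leq q^\nu$. For $i\geq1$, the two smallest indices in
$\Delta_{i,k}$ are $0$ and $k$, and the same proposition gives
\[
|\Delta_{i,k}|\leq\lambda(k)\,q^{\nu-1}\leq q^\nu/p .
\]
As $|a_0|=1$ and $|q^\nu|=q^{-\nu}$, it follows that $Q$ and $P_{0,k}$ lie in
$\Zp[z]$, while $P_{i,k}\in p\Zp[z]$ for $i\geq1$. The series
$\binom{\delta}{iq}f$ lie in $\Zp[[z]]$, so \eqref{cramer} reduces to
\begin{equation}\label{rankone}
Q\binom{\delta}{k}f\equiv P_{0,k}\,f\pmod p\qquad(0\leq k<q).
\end{equation}

We conclude with the classical projector of Cartier descent (compare
\cite[\S5]{Katz}). Let $s\geq0$ have remainder $r$ on division by $q$. For $k<q$,
Lucas' theorem gives $\binom{s}{k}\equiv\binom{r}{k}\pmod p$. Hence
$\sum_{k<q}(-1)^k\binom{s}{k}$ is congruent to $1$ if $r=0$ and to $0$ otherwise.
This means that
\[
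\sum_{k=0}^{q-1}(-1)^k\binom{\delta}{k}f\equiv(\Lambda_p^mf)(z^q)\pmod p .
\]
With $P=\sum_{k<q}(-1)^kP_{0,k}$, the congruences \eqref{rankone} now give
\[
Q(z)\,(\Lambda_p^mf)(z^q)\equiv P(z)f(z)\pmod p .
\]
Setting $z=0$ shows that $P(0)\equiv Q(0)\not\equiv0$. Thus
$R_m=Q_{\mid p}/P_{\mid p}$ has all the required properties.\qed

\subsection{Proof of Proposition~\ref{zero}}

(a) For $V_k=a_0^kv_k$, the recursion \eqref{rec} becomes
\[
(k+1)V_{k+1}=a_0\,\delta V_k-k(\delta a_0)V_k+V_k(a_0G-ka_0I).
\]
The entries of $a_0G$ are polynomials of degree at most $d$. By induction, those
of $V_k$ are polynomials of degree at most $dk$. Taking determinants proves (a).

(b) Each $v_k$ is regular at zero, so $\delta v_k$ vanishes there, and
\eqref{rec} gives $v_k(0)=v_0\binom{G(0)}{k}$. By \eqref{M}, the matrix $G(0)$ has
ones just above the diagonal and zeros elsewhere. So the $j$th entry of $v_k(0)$
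is the coefficient of $x^j$ in $\binom{x}{k}$. Multiplying column $j$ by $q^j$, we
see that the value to be computed is
\begin{equation}\label{value}
\det\left(\text{coefficient of }x^j\text{ in }\binom{qx}{iq}\right)_{0\leq i,j<n}.
\end{equation}
In the product $\binom{qx}{iq}=\prod_{0\leq s<iq}\frac{qx-s}{iq-s}$, we separate
the factors with $q\mid s$ from the others:
\[
\binom{qx}{iq}=\binom{x}{i}
\prod_{\substack{0\leq s<iq\\ q\nmid s}}\left(1+\frac{q(x-i)}{iq-s}\right).
\]
Here $\binom{x}{i}\in\Zp[x]$ because $i<p$, and $q/(iq-s)\in p\Zp$ because
$q\nmid s$. Thus $\binom{qx}{iq}\equiv\binom{x}{i}$ modulo $p\Zp[x]$. The matrix
in \eqref{value} therefore has entries in $\Zp$, and modulo $p$ it is triangular
with diagonal entries $1/i!$. Its determinant is a unit.\qed

\subsection{Proof of Proposition~\ref{generic}}

We divide by one solution and differentiate. This is the induction by which Dwork
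and Robba bound the individual entries of $v_k$; see \cite{DR} and
\cite[Chapter IV, Theorem 3.1]{DGS}. Here we apply it to determinants.

Let $\mathcal{K}$ be the fraction field of the ring of series in $\Omega[[z-t]]$
that converge for $|z-t|<1$. For $0<\rho<1$, the formula
$|\sum c_s(z-t)^s|_\rho=\max|c_s|\rho^s$ defines an absolute value on this ring,
and so on $\mathcal{K}$. On $\Q(z)$ it is the Gauss norm, since $t$ is generic.
Put $\|y\|=\limsup_{\rho\to1}|y|_\rho$. On the elements where it is finite,
$\|\cdot\|$ is ultrametric and submultiplicative. We have Cauchy's inequality
\begin{equation}\label{cauchy}
\|\partial_ky/y\|\leq1\qquad(y\in\mathcal{K}^\times,\ k\geq0).
\end{equation}
For a convergent series this follows from
$|\partial_ky|_\rho\leq\rho^{-k}|y|_\rho$. It passes to quotients, because
$y\mapsto\sum_k(\partial_ky/y)X^k$ is multiplicative and the series
$1+\sum_{k\geq1}c_kX^k$ with all $\|c_k\|\leq1$ form a group.

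Let $\mathbf y=(y_0,\ldots,y_{n-1})$ be \emph{any} family in $\mathcal{K}$ that is
linearly independent over $\Omega$. Let $W(\mathbf y)=\det(y_j^{(i)})\neq0$ be its
Wronskian, and put $W_{\mathbf k}(\mathbf y)=\det(\partial_{k_i}y_j)$ for
$\mathbf k=(k_0,\ldots,k_{n-1})$. We claim that if $\mathbf k$ is nondecreasing,
then
\begin{equation}\label{wr}
\left\|\frac{W_{\mathbf k}(\mathbf y)}{W(\mathbf y)}\right\|
\leq\prod_{i=1}^{n-1}\lambda(k_i)^i .
\end{equation}

For $n=1$ this is \eqref{cauchy}. Let $n\geq2$, assume the claim for $n-1$, and
put $u_j=y_j/y_0$. Leibniz's rule gives $W(\mathbf y)=y_0^nW(\mathbf u)$ and
\[
\frac{W_{\mathbf k}(\mathbf y)}{W(\mathbf y)}
=\sum_{\mathbf h:\ 0\leq h_i\leq k_i}
\left(\prod_{i=0}^{n-1}\frac{\partial_{k_i-h_i}y_0}{y_0}\right)
\frac{W_{\mathbf h}(\mathbf u)}{W(\mathbf u)} .
\]
By \eqref{cauchy}, it is enough to bound each
$\|W_{\mathbf h}(\mathbf u)/W(\mathbf u)\|$ by the right side of \eqref{wr}. We
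may sort $\mathbf h$ in nondecreasing order. This affects only a sign, and it
preserves the inequalities $h_i\leq k_i$, since at least $i+1$ entries of
$\mathbf h$ are at most $k_i$. As $u_0=1$, the determinant
$W_{\mathbf h}(\mathbf u)$ vanishes unless $0=h_0<h_1<\cdots<h_{n-1}$. In that
case we expand along the column of $u_0$ and use
$\partial_hu=\frac1h\partial_{h-1}u'$ to get
\[
\frac{W_{\mathbf h}(\mathbf u)}{W(\mathbf u)}
=\frac{1}{h_1\cdots h_{n-1}}\cdot
\frac{W_{(h_1-1,\ldots,h_{n-1}-1)}(u_1',\ldots,u_{n-1}')}{W(u_1',\ldots,u_{n-1}')}.
\]
The derivatives $u_1',\ldots,u_{n-1}'$ are linearly independent over $\Omega$. By
the induction hypothesis, the norm of the right side is at most
\[
\prod_{i=1}^{n-1}\lambda(h_i)\,\lambda(h_i-1)^{i-1}
\leq\prod_{i=1}^{n-1}\lambda(k_i)^i .
\]
This proves \eqref{wr}.

Since $\cM$ is solvable, we may take for $\mathbf y$ a basis of its solutions at
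$t$. Then \eqref{vk} gives
\[
z^{k_0+\cdots+k_{n-1}}W_{\mathbf k}(\mathbf y)
=\Delta(\mathbf k)\det(\delta^iy_j)=\Delta(\mathbf k)\,z^\nu W(\mathbf y).
\]
As $|z|_\rho=1$, the left side of \eqref{wr} equals $|\Delta(\mathbf k)|$.\qed

\end{document}
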